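# Classical solutions and absence of vacuum in multidimensional first-order mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the first-order mean field games system with coupling $m^\theta$ in dimension $d\ge2$. For $0<\theta\le 2/d$, we prove that every smooth, positive initial density gives rise to a smooth solution with positive density. The horizon $T$ and the size of the initial density are arbitrary, and the linear coupling in the plane is included. The terminal cost $u_T$ must satisfy $I+TD^2u_T>0$, a condition which is optimal up to the borderline case. The result holds on the torus and in the whole space, with a pointwise lower bound for the density. For horizons beyond a threshold that does not depend on the prescribed densities, we also obtain smooth solutions of the planning problem and of games with a density-dependent terminal cost. The proofs rest on a change of variables which turns the system into a convex Bellman equation.

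**Contents.** 1. Introduction. 2. Two model cases. 3. Structure of the system and a priori estimates. 4. Classical solutions for arbitrary horizons. 5. Long horizons: planning and density-dependent terminal costs.

## 1. Introduction

This paper concerns the regularity of solutions $(u,m)$ to

$$
\begin{cases}
-u_t+\frac12|Du|^2=m^\theta & \text{in }\Omega\times(0,T),\\
m_t-\operatorname{div}(mDu)=0 & \text{in }\Omega\times(0,T),
\end{cases}
\tag{1.1}
$$

where $\theta>0$, $D$ is the gradient in space, and $\Omega$ is a flat torus $\mathbb T^d$ or $\mathbb R^d$. This is the basic deterministic model with local interaction in the theory of mean field games of Lasry and Lions [12]. A continuum of agents is distributed with density $m$. Each agent pays for kinetic energy and for the congestion $m^\theta$ met along the way, and $u$ is the resulting value function.

The system may be closed with a given terminal cost,

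$$
m(\cdot,0)=m_0,\qquad u(\cdot,T)=u_T, \tag{MFG}
$$

or with a terminal cost that increases with the density,

$$
m(\cdot,0)=m_0,\qquad u(\cdot,T)=g(m(\cdot,T)). \tag{MFGg}
$$

A third choice is the planning problem,

$$
m(\cdot,0)=m_0,\qquad m(\cdot,T)=m_T, \tag{MFGP}
$$

which describes optimal transport from $m_0$ to $m_T$ with a penalty on congestion.

Weak solutions to these problems are available in every dimension [4, 5, 11, 18, 20], together with Sobolev estimates [10] and upper bounds for the density [9, 13]. The classical theory begins with the observation of Lions [16] that eliminating $m$ leaves a quasilinear equation for $u$ in space-time, which is elliptic where $m>0$. If $m^\theta$ is replaced by a coupling $f(m)$ with $f(0^+)=-\infty$, a Lipschitz bound for $u$ keeps $m$ away from zero, and positive data produce smooth solutions [3, 16, 18, 21].

For a power coupling this argument gives no lower bound. In dimension one, the density satisfies a minimum principle [9], and Mimikos-Stamatopoulos and Munoz [17] deduced the existence of classical solutions. These solutions are the starting point of the analysis of free boundaries by Cardaliaguet, Munoz and Porretta [6], which was later sharpened in [19]. For $d\ge2$ the proof of the minimum principle breaks down, because shear in the velocity field tends to lower the density. Whether smooth solutions exist for $d\geq2$ without the assumption $f(0^+)=-\infty$ is posed as an open question in [17, Section 1].

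We give a positive answer in the range

$$
d\ge2,\qquad 0<\theta\le\frac2d, \tag{1.2}
$$

which contains the coupling $f(m)=m$ in the plane. A *smooth solution* will always mean a solution with $u,m\in C^\infty(\Omega\times[0,T])$ and $m>0$. In our main result, the period of the torus and the total mass are arbitrary.

**Theorem 1.1.** *Assume (1.2) and let $T>0$. Let $m_0,u_T\in C^\infty(\mathbb T^d)$, with $m_0>0$ and*

$$
I+TD^2u_T\ge\delta I\quad\text{for some }\delta\in(0,1]. \tag{1.3}
$$

*Then (1.1)–(MFG) has a unique smooth solution. It satisfies $|Du|+m\le C$ and*

$$
m(x,t)\ \ge\ \frac{m_0\big(x+tDu(x,t)\big)}{(1+Ct)^{2/\theta}}, \tag{1.4}
$$

*where $C$ depends only on $d,\theta,T,\delta$, $\|Du_T\|_{W^{1,\infty}}$ and $\|m_0^{\theta/2}\|_{W^{2,\infty}}$.*

In particular, the game with no terminal cost is classically solvable for every horizon. The constant $C$ involves neither the period nor $\inf m_0$. This allows us to treat the whole space, for instance with a Gaussian initial density.

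**Theorem 1.2.** *Assume (1.2) and let $T>0$. Let $m_0,u_T\in C^\infty(\mathbb R^d)$ satisfy (1.3) and*

$$
m_0>0,\qquad m_0\in L^1,\qquad m_0^{\theta/2}\in W^{2,\infty},\qquad Du_T\in W^{1,\infty}.
$$

*Then (1.1)–(MFG) has a unique smooth solution with $u$ globally Lipschitz, and (1.4) holds.*

The other two terminal conditions can be treated when the horizon is long. The threshold does not depend on the prescribed densities.

**Theorem 1.3.** *Assume (1.2), and let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.*

1. *There is $T_0=T_0(d,\theta)$ such that, for $T\ge T_0$ and all smooth, positive probability densities $m_0,m_T$, problem (1.1)–(MFGP) has a smooth solution. It is unique up to adding a constant to $u$.*
2. *Let $g\in C^\infty(0,\infty)$ with $g'>0$. There is $T_0=T_0(d,\theta,g)$ such that, for $T\ge T_0$ and every smooth, positive probability density $m_0$, problem (1.1)–(MFGg) has a unique smooth solution.*

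**Remark 1.4.** Condition (1.3) is essentially necessary in Theorem 1.1. If $I+TD^2u_T$ has a negative eigenvalue somewhere, then there are constant initial densities for which no smooth solution exists (Proposition 4.1). The bound $\theta\le2/d$ is the exact limit of our method, as an example in Section 2 shows. We do not decide whether the existence statement of Theorem 1.1 holds for $\theta>2/d$. Nor do we treat (MFGP) or (MFGg) for short horizons.

We now describe the method. Set

$$
q=\sqrt{2m^\theta},\qquad X=x+tDu,\qquad z=tq,\qquad \Psi=u+tu_t. \tag{1.5}
$$

Suppose that $(X,z)$ can be used as coordinates in place of $(x,t)$. Then the gradient of $\Psi$ is $(Du,-q)$, so the initial condition becomes a linear Neumann condition on $\{z=0\}$. The main observation is that, when $d\theta\le2$, the function $\Psi$ solves a convex Bellman equation. The maximum principle then bounds its second derivatives in $X$ from below. The equation converts this into an upper bound for $\Psi_{zz}=-q_z$, which integrates to (1.4). The same convexity prevents the coordinates from degenerating along a continuous family of solutions, so the method of continuity applies.

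Several ingredients have precedents. For $d=1$ and $\theta=2$, the variables $(X,z)$ are the complex characteristic coordinate of the Burgers equation, familiar from free probability [2]. The exponent $\theta=2/d$ corresponds to the monatomic gas, whose projective symmetry Serre [23] used to construct global solutions of the compressible Euler equations. Our nondegeneracy result and the matrix inequality behind it are akin to the theorems of Lewy [14] and of Gleason and Wolff [8] on harmonic gradient maps. Convexity with respect to the inverse Hessian also underlies the method of Alvarez, Lasry and Lions [1]. We are not aware of an earlier use of these ideas to bound the density of a mean field game from below.

**Outline of the paper.** Section 2 discusses two model cases. Section 3 contains the change of variables, the Bellman equation and the a priori estimates. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

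## 2. Two model cases

The following computations motivate (1.2) and (1.5). They are not used in the proofs.

**Uniform expansion.** For $c>0$, a solution of (1.1) in $\mathbb R^d$ is

$$
m=(1+ct)^{-d},\qquad u=-\frac{c|x|^2}{2(1+ct)}+\int_t^T(1+cs)^{-d\theta}\,ds .
$$

It satisfies (1.3) with equality when $c=(1-\delta)/(\delta T)$. We have

$$
q=\sqrt2\,(1+ct)^{-d\theta/2},\qquad X=\frac{x}{1+ct},\qquad z=\sqrt2\,t\,(1+ct)^{-d\theta/2}.
$$

Thus $(x,t)\mapsto(X,z)$ is a local diffeomorphism for all times exactly when $d\theta\le2$. For this solution, the lower bound of Proposition 3.7 below reads $(1+ct)q\ge q(\cdot,0)$. It is an equality when $d\theta=2$, and it is false when $d\theta>2$.

**The complex Burgers equation.** If $d=1$ and $\theta=2$, then $F=-u_x+iq$ solves $F_t+FF_x=0$. Hence $F$ is a holomorphic function of $x-tF=X-iz$ wherever the latter is a local coordinate. Equivalently, $\Psi$ is harmonic in $(X,z)$. In the range (1.2), the Laplacian will be replaced by a maximum of linear operators.

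## 3. Structure of the system and a priori estimates

From now on we assume (1.2). In this section, $(u,m)$ is a smooth solution of (1.1) on $\mathbb T^d\times[0,T]$, with arbitrary period. We use the notation (1.5), and write $m_0=m(\cdot,0)$ and $q_0=q(\cdot,0)$.

### 3.1. Basic identities and upper bounds

Let $\mathcal D=\partial_t-Du\cdot D$ be the derivative along optimal trajectories. The system gives

$$
u_t=\tfrac12(|Du|^2-q^2),\qquad \mathcal D(Du)=-qDq,\qquad \mathcal Dq=\tfrac\theta2\,q\,\Delta u. \tag{3.1}
$$

Eliminating $m$ leads to the elliptic equation of Lions,

$$
u_{tt}-2Du\cdot Du_t+D^2u\,Du\cdot Du+\theta\big(-u_t+\tfrac12|Du|^2\big)\Delta u=0. \tag{3.2}
$$

For every Lipschitz curve $\gamma$ and $s<t$, the Hamilton–Jacobi equation implies

$$
u(\gamma(s),s)-u(\gamma(t),t)\le\int_s^t\Big(\tfrac12|\dot\gamma|^2+m^\theta(\gamma,\tau)\Big)d\tau, \tag{3.3}
$$

with equality if $\dot\gamma=-Du(\gamma,\cdot)$.

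The identities $\mathcal Dm=m\Delta u$ and $\mathcal D\Delta u=|D^2u|^2-\Delta m^\theta$ give the displacement convexity formula of [9]: for $r>1$,

$$
\frac{d^2}{dt^2}\int m^r=(r-1)\int\Big[m^r\big((r-1)(\Delta u)^2+|D^2u|^2\big)+Dm^r\cdot Dm^\theta\Big]\ge0 . \tag{3.4}
$$

Letting $r\to\infty$, we obtain

$$
m\le\max\{\max m_0,\ \max m(\cdot,T)\}. \tag{3.5}
$$

**Lemma 3.1.** *Let $u_T=u(\cdot,T)$. Then $m\le C$, where $C$ depends only on $d,\theta,T$ and on upper bounds for $m_0$ and $\|Du_T\|_{W^{1,\infty}}$.*

*Proof.* Put $a=1+\max m_0^\theta$ and $\phi(t)=a\int_t^Te^{\Lambda s}ds$, with $\Lambda>0$ to be chosen. At a maximum point of $u-u_T-\phi$ we have $Du=Du_T$.

If this point lies on $\{t=0\}$, then $m_0^\theta\ge-u_t\ge a$ there, which is impossible. If it is an interior point, then $u_t=\phi'$. Since $|\phi'|\ge1$, equation (3.2) gives

$$
0\le\phi''+D^2u_T\,Du_T\cdot Du_T+\theta\big(|\phi'|+\tfrac12|Du_T|^2\big)\Delta u_T\le(C_1-\Lambda)|\phi'|,
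$$

where $C_1$ depends only on $d,\theta$ and $\|Du_T\|_{W^{1,\infty}}$. This is impossible for $\Lambda=C_1+1$.

Hence $u\le u_T+\phi$, with equality at $t=T$. It follows that $m^\theta(\cdot,T)\le ae^{\Lambda T}+\frac12|Du_T|^2$, and (3.5) completes the proof. ∎

### 3.2. The change of variables

Consider the frame

$$
E_i=\partial_{x_i}\quad(1\le i\le d),\qquad E_{d+1}=-q^{-1}\mathcal D,
$$

and the symmetric matrices of size $d+1$

$$
J=\begin{pmatrix}I&0\\0&-1\end{pmatrix},\qquad
A=\begin{pmatrix}\frac\theta2I&0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}D^2u&Dq\\ Dq^{\mathsf T}&-\frac\theta2\Delta u\end{pmatrix}.
$$

By (3.1), the $j$-th column of $B$ is $E_j(Du,q)$. Also, $\mathcal DX=-tqDq$ and $\mathcal Dz=q(1+\frac\theta2t\Delta u)$. Therefore $E_j(X,z)$ is the $j$-th column of

$$
H:=J+tB .
$$

Since $\operatorname{tr}(AB)=0$, assumption (1.2) gives

$$
\operatorname{tr}(AH)=\operatorname{tr}(AJ)=\frac{d\theta}2-1\le0. \tag{3.6}
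$$

**Definition 3.2.** A smooth solution is *admissible* on $[0,T]$ if $\det H\ne0$ on $\mathbb T^d\times[0,T]$.

We have $H=J$ at $t=0$. By continuity, for an admissible solution $H$ has $d$ positive eigenvalues and one negative eigenvalue at every point.

For such a solution, $(X,z)$ are local coordinates, up to the boundary. Since $X-x$ and $z$ are periodic, the coordinate fields $\partial_{X_1},\dots,\partial_{X_d},\partial_z$ are smooth commuting vector fields on all of $\mathbb T^d\times[0,T]$. We will not need global injectivity. We write $\nabla=(\partial_X,\partial_z)$. For a unit vector $e\in\mathbb R^d$, a subscript $e$ denotes the derivative $e\cdot\partial_X$.

**Lemma 3.3.** *For an admissible solution,*

$$
\nabla\Psi=(Du,-q),\qquad t\,\nabla^2\Psi=J-H^{-1}. \tag{3.7}
$$

*In particular, $\Psi_z/z=-1/t$ for $t>0$.*

*Proof.* The first identity in (3.1) gives

$$
Du\cdot dX-q\,dz=Du\cdot dx+2u_t\,dt+t\,du_t=d\Psi .
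$$

Thus $\nabla\Psi=J(Du,q)$. Applying the fields $E_j$ yields $\nabla^2\Psi\,H=JB$, and so $t\nabla^2\Psi=J(H-J)H^{-1}=J-H^{-1}$. ∎

We also need the behavior of the coordinates at the initial and final times.

**Lemma 3.4.** *Let the solution be admissible. On $\{t=0\}$ we have $\partial_{X_i}=\partial_{x_i}$, and $\partial_z$ points into the cylinder. If $I+TD^2u(\cdot,T)\ge\delta I$ with $\delta\in(0,1]$, then on $\{t=T\}$ the field $\partial_z$ points out of the cylinder, and*

$$
\Psi_{ee}\ge-\frac{1-\delta}{\delta T},\qquad \Psi_{zz}\ge-\frac1T. \tag{3.8}
$$

*Proof.* At $t=0$ we have $H=J$, so $\partial_{X_i}=E_i$ and $\partial_z=q^{-1}\mathcal D$.

At $t=T$, write

$$
H=\begin{pmatrix}S&b\\ b^{\mathsf T}&-s\end{pmatrix}.
$$

Then $S\ge\delta I$, and $s\ge\frac\theta2\operatorname{tr}S>0$ by (3.6). The diagonal blocks of the inverse are

$$
(H^{-1})_{XX}=\big(S+s^{-1}bb^{\mathsf T}\big)^{-1}\le\delta^{-1}I,\qquad
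(H^{-1})_{zz}=-\big(s+b^{\mathsf T}S^{-1}b\big)^{-1}<0 .
$$

Together with (3.7), this proves (3.8). Finally, $E_it=0$ for $i\le d$ and $E_{d+1}t=-1/q$. Hence $\partial_zt=-(H^{-1})_{zz}/q>0$. ∎

### 3.3. The Bellman equation

Let $\mathcal G$ be the affine space of symmetric matrices $G$ of size $d+1$ with $\operatorname{tr}(AG)=\operatorname{tr}(AJ)$. The sign in (3.6) enters through the following inequality.

**Lemma 3.5.** *Let $H\in\mathcal G$ have $d$ positive eigenvalues and one negative eigenvalue. Then*

$$
\operatorname{tr}(AGH^{-1}G)\ge\operatorname{tr}(AJ)\qquad\text{for all }G\in\mathcal G,
$$

*with equality for $G=H$.*

*Proof.* Set $\tilde H=A^{1/2}HA^{1/2}$ and $N=A^{1/2}(G-H)A^{1/2}$. Then $\operatorname{tr}N=0$, and

$$
\operatorname{tr}(AGH^{-1}G)=\operatorname{tr}\big((\tilde H+N)\tilde H^{-1}(\tilde H+N)\big)=\operatorname{tr}(AJ)+\operatorname{tr}(N\tilde H^{-1}N).
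$$

Choose an orthonormal basis in which $\tilde H$ is diagonal, with entries $-\lambda_0,\lambda_1,\dots,\lambda_d$ and all $\lambda_i>0$. Since $\operatorname{tr}\tilde H=\operatorname{tr}(AJ)\le0$,

$$
\lambda_0\ge\lambda_1+\dots+\lambda_d. \tag{3.9}
$$

In this basis,

$$
\operatorname{tr}(N\tilde H^{-1}N)=\sum_{i,j=1}^d\frac{N_{ij}^2}{\lambda_i}
+\sum_{i=1}^dN_{i0}^2\Big(\frac1{\lambda_i}-\frac1{\lambda_0}\Big)-\frac{N_{00}^2}{\lambda_0}.
$$

The middle sum is nonnegative by (3.9). The first sum dominates the last term, because

$$
N_{00}^2=\Big(\sum_{i=1}^dN_{ii}\Big)^2\le\Big(\sum_{i=1}^d\lambda_i\Big)\sum_{i=1}^d\frac{N_{ii}^2}{\lambda_i}\le\lambda_0\sum_{i=1}^d\frac{N_{ii}^2}{\lambda_i}.\qquad ∎
$$

For $G\in\mathcal G$, define

$$
\mu(G)=\operatorname{tr}(AGJG)-\operatorname{tr}(AJ),\qquad
L_Gw=\operatorname{tr}(GAG\,\nabla^2w)+\frac{\mu(G)}z\,w_z .
$$

Lemma 3.5 with $H=J$ shows that $\mu(G)\ge0$.

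Let $L$ be the operator obtained by taking $G=H$ at each point. For an admissible solution, $HAH$ is positive definite. Thus $L$ is elliptic in $\{0<t<T\}$, with smooth coefficients and no zero-order term, and the strong maximum principle applies to it.

**Proposition 3.6.** *For an admissible solution,*

$$
\max_{G\in\mathcal G}L_G\Psi=0\qquad\text{in }\mathbb T^d\times(0,T), \tag{3.10}
$$

*and the maximum is attained at $G=H$. Consequently,*

$$
\tfrac\theta2\Delta_X\Psi+\Psi_{zz}\le0, \tag{3.11}
$$

$$
L\Psi_e=0,\qquad L\Psi_{ee}\le0,\qquad L\Psi_{zz}\le\frac{2\mu(H)}{z^2}\Big(\Psi_{zz}+\frac1t\Big). \tag{3.12}
$$

*Proof.* By Lemma 3.3,

$$
t\,L_G\Psi=\operatorname{tr}\big(GAG(J-H^{-1})\big)-\mu(G)=\operatorname{tr}(AJ)-\operatorname{tr}(AGH^{-1}G).
$$

So (3.10) follows from Lemma 3.5. The choice $G=J$ gives (3.11), since $JAJ=A$ and $\mu(J)=0$.

Now fix an interior point $P$ and freeze $G=H(P)$. The function $L_G\Psi$ has a maximum at $P$. Its first derivatives in $(X,z)$ therefore vanish at $P$, and its pure second derivatives are nonpositive there. The coefficients of $L_G$ do not depend on $X$, which gives the first two statements in (3.12). For the third, we compute

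$$
\partial_z^2(L_G\Psi)=L_G\Psi_{zz}-\frac{2\mu(G)}{z^2}\Big(\Psi_{zz}-\frac{\Psi_z}z\Big)
$$

and use $\Psi_z/z=-1/t$. ∎

### 3.4. The lower bound for the density

**Proposition 3.7.** *Let the solution be admissible. Suppose that*

$$
I+TD^2u(\cdot,T)\ge\delta I,\qquad D^2q_0\ge-KI,
$$

*with $\delta\in(0,1]$ and $K\ge0$. Set*

$$
Q=\max q(\cdot,T),\qquad C_0=KTQ+\frac{1-\delta}{\delta T}.
$$

*Then, on $\mathbb T^d\times[0,T]$,*

$$
|Du|\le\|Du(\cdot,T)\|_\infty+TQ\,\|Dq_0\|_\infty, \tag{3.13}
$$

$$
\Psi_{ee}\ge-C_0\quad\text{for every unit vector }e\in\mathbb R^d, \tag{3.14}
$$

$$
(1+C_0t)\,q(x,t)\ge q_0\big(x+tDu(x,t)\big). \tag{3.15}
$$

*Proof.* We begin with a comparison statement. Let $w$ be smooth on the closed cylinder, with $Lw\le0$ in the interior and $w_z\le k$ on $\{t=0\}$, where $k\ge0$. We claim that

$$
w\ge\min_{t=T}w-kTQ. \tag{3.16}
$$

Let $k'>k$. Since $Lz=\mu(H)/z\ge0$, we have $L(w-k'z)\le0$, so $w-k'z$ attains its minimum on the boundary. On $\{t=0\}$, its derivative along the inward field $\partial_z$ is negative. The minimum is therefore attained on $\{t=T\}$, where $z\le TQ$. As $z\ge0$ everywhere, letting $k'\downarrow k$ gives (3.16).

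On $\{t=0\}$ we have $\Psi_z=-q_0$, and the fields $\partial_{X_i}=\partial_{x_i}$ are tangential. Hence, on this boundary,

$$
\partial_z\Psi_e=-Dq_0\cdot e,\qquad \partial_z\Psi_{ee}=-D^2q_0\,e\cdot e\le K .
$$

By (3.12), we may apply (3.16) to $w=\pm\Psi_e=\pm Du\cdot e$. This proves (3.13). Applying it to $w=\Psi_{ee}$ and using (3.8) proves (3.14).

From (3.11) and (3.14), we obtain $\Psi_{zz}\le\frac{d\theta}2C_0\le C_0$ on the closed cylinder. For $C'>C_0$, consider the periodic function

$$
w=q-q_0(X)+C'z .
$$

It satisfies $w_z=C'-\Psi_{zz}>0$. It thus has no interior minimum. It has no minimum on $\{t=T\}$ either, because $\partial_z$ points outward there. Since $w=0$ on $\{t=0\}$, we conclude that $w\ge0$. Letting $C'\downarrow C_0$ and recalling that $z=tq$ gives (3.15). ∎

### 3.5. Nondegeneracy of the change of variables

Admissibility is an open condition on $u$ in $C^2$. We now show that it also passes to limits.

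**Proposition 3.8.** *Let $(u_n,m_n)$ be admissible solutions converging in $C^2(\mathbb T^d\times[0,T])$ to a smooth solution $(u,m)$. If $I+TD^2u(\cdot,T)>0$, then $(u,m)$ is admissible.*

*Proof.* The matrices $H_n$ converge uniformly to $H$, so it suffices to bound $H_n^{-1}$ uniformly. For large $n$, Lemma 3.4 and Proposition 3.7 apply with constants independent of $n$. We drop the index $n$.

The matrices $B$ are uniformly bounded. Hence there is $t_0\in(0,T)$, independent of $n$, such that $\|H-J\|\le\frac12$ in operator norm for $t\le t_0$. In that region $\|H^{-1}\|\le2$.

By (3.7) and (3.8), we have $\Psi_{zz}\ge-3/t_0$ on $\{t=t_0\}$ and on $\{t=T\}$. At any intermediate point where $\Psi_{zz}<-3/t_0$, the last inequality in (3.12) gives $L\Psi_{zz}\le0$. The strong maximum principle therefore excludes a minimum value below $-3/t_0$, and so

$$
\Psi_{zz}\ge-\frac3{t_0}\qquad\text{for }t_0\le t\le T .
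$$

Together with (3.14), this bounds from above every diagonal entry of $H^{-1}=J-t\nabla^2\Psi$ for $t\ge t_0$. In the notation of the proof of Lemma 3.5,

$$
\sum_{i=1}^d\frac1{\lambda_i}-\frac1{\lambda_0}=\operatorname{tr}(A^{-1}H^{-1})\le C .
$$

By (3.9), $1/\lambda_0\le\min_{i\ge1}1/\lambda_i$. Since $d\ge2$, the left-hand side is at least $\max_{i\ge1}1/\lambda_i$. All the eigenvalues of $\tilde H^{-1}$ are therefore bounded in absolute value, and the result follows. ∎

## 4. Classical solutions for arbitrary horizons

### 4.1. Tools from elliptic theory

With $m=(-u_t+\frac12|Du|^2)^{1/\theta}$, each of our three problems is a boundary value problem for (3.2). A condition involving $m$ is a nonlinear oblique derivative condition. We use three standard facts, which play the same role in [6, 17, 18]. Let $\alpha\in(0,1)$.

**(E1) Regularity.** A $C^{2,\alpha}$ solution with $m>0$ and smooth data is smooth. Suppose that $|u|+|Du|+m+m^{-1}\le C$ on a relatively open subset of the closed cylinder. Then, on its compact subsets, all derivatives of $u$ are bounded in terms of $C$ and of local norms of the data.

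Indeed, under this bound the equation is uniformly elliptic, and the derivative conditions are uniformly oblique. The space-time gradient satisfies a Hölder estimate, by [7, Chapter 13] in the interior and at a Dirichlet boundary, and by [15, Lemma 2.3] at an oblique boundary. Schauder theory then gives the higher derivatives; see [18, Section 2].

**(E2) Perturbation of the data.** On the torus, suppose that some data admit a $C^{2,\alpha}$ solution with $m>0$. Then all nearby data admit a solution which is close to it in $C^{2,\alpha}$. Here $m_0,m_T$ vary in $C^{1,\alpha}$, with equal masses in the planning problem, and $u_T$ varies in $C^{2,\alpha}$.

This follows from the implicit function theorem. The linearized equation is elliptic, with no zero-order term. The linearized boundary operator is a positive multiple of $-\mathcal Dw$ where the density is prescribed. Otherwise it is $w$ or $w+c\,\mathcal Dw$ at $t=T$, with $c>0$. The linearized problem is Fredholm of index zero. By Hopf's lemma, its kernel is trivial for (MFG) and (MFGg), and consists of the constants for (MFGP). In the last case, we normalize $\iint u=0$ and note that

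$$
u\longmapsto\big(m_t-\operatorname{div}(mDu),\ m(\cdot,0),\ m(\cdot,T)\big)
$$

takes values in the hyperplane $\{(r,\rho_0,\rho_T):\iint r=\int\rho_T-\int\rho_0\}$. Its differential is then an isomorphism onto this hyperplane.

**(E3) Uniqueness.** Two classical solutions with the same initial density satisfy the Lasry–Lions identity [12],

$$
\iint\Big[\frac{m+\tilde m}2|Du-D\tilde u|^2+(m-\tilde m)(m^\theta-\tilde m^\theta)\Big]+\int(u-\tilde u)(m-\tilde m)\Big|_{t=T}=0 .
$$

The last term is nonnegative under each terminal condition. Solutions with positive density are therefore unique, up to a constant in $u$ for (MFGP).

### 4.2. The periodic problem

*Proof of Theorem 1.1.* For $s\in[0,1]$, consider (1.1)–(MFG) with the data determined by

$$
q_0^s=(1-s)+sq_0,\qquad u_T^s=su_T .
$$

They satisfy (1.3) with the same $\delta$. Let $\Sigma$ be the set of $s$ for which this problem has an admissible smooth solution.

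For $s=0$, the solution is $u=(T-t)/2$, and $H\equiv J$. So $0\in\Sigma$. By (E1) and (E2), $\Sigma$ is open in $[0,1]$.

For $s\in\Sigma$, Lemma 3.1 bounds $m$ from above. Proposition 3.7 then bounds $|Du|$ and gives

$$
q\ge\frac{\min\{1,\min q_0\}}{1+C_0T},
$$

with constants independent of $s$. The Hamilton–Jacobi equation and the terminal condition bound $u$.

If $s_n\in\Sigma$ and $s_n\to s$, then by (E1) a subsequence of the corresponding solutions converges in $C^\infty$ to a smooth solution with parameter $s$. This solution is admissible by Proposition 3.8. Hence $\Sigma$ is closed, and $1\in\Sigma$.

The stated estimates are those of Lemma 3.1 and Proposition 3.7. Uniqueness is (E3). ∎

### 4.3. The whole space

*Proof of Theorem 1.2.* Fix a smooth function $0\le\chi\le1$, supported in $(-\frac12,\frac12)^d$ and equal to $1$ near the origin. Let $\chi_R(x)=\chi(x/R)$. On the torus of period $R$, take the data

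$$
q_0^R=\chi_Rq_0+1-\chi_R,\qquad u_T^R=\chi_Ru_T .
$$

Since $u_T$ is Lipschitz, $D^2u_T^R=\chi_RD^2u_T+O(1/R)$. Thus (1.3) holds with $\delta/2$ for large $R$. The norms $\|q_0^R\|_{W^{2,\infty}}$ and $\|Du_T^R\|_{W^{1,\infty}}$ remain bounded.

Theorem 1.1 provides solutions $(u^R,m^R)$ such that

$$
|u^R-u_T^R|+|Du^R|+m^R\le C,\qquad m^R(x,t)\ge\frac1C\min_{|y-x|\le CT}m_0^R(y),
$$

with $C$ independent of $R$. The last quantity is bounded away from zero on each compact set. By (E1), a subsequence converges in $C^\infty_{\rm loc}(\mathbb R^d\times[0,T])$ to a smooth solution. The limit $u$ is Lipschitz, and (1.4) passes to the limit.

For uniqueness, observe that any smooth solution with $u$ Lipschitz has bounded density and velocity, and conserves mass. The difference of two such value functions is bounded. The identity in (E3) can therefore be justified with a spatial cutoff, and the conclusion follows as on the torus. ∎

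### 4.4. The condition on the terminal cost

A terminal cost depending on $x$ can obstruct classical solvability already in one dimension [17]. The next result shows that (1.3) gives the correct threshold.

**Proposition 4.1.** *Let $u_T\in C^\infty(\mathbb T^d)$, and suppose that $I+TD^2u_T$ has a negative eigenvalue at some point. For all sufficiently small $\varepsilon>0$, problem (1.1)–(MFG) with $m_0\equiv\varepsilon$ has no smooth solution.*

*Proof.* We lift to $\mathbb R^d$ and define

$$
V(x)=\min_y\Big\{u_T(y)+\frac{|x-y|^2}{2T}\Big\}.
$$

The function $u_T(y)+|y|^2/(2T)$ violates midpoint convexity at some midpoint $y_0$, by an amount $c>0$. Adding an affine function does not change this amount. Hence

$$
u_T(y_0)+\frac{|x-y_0|^2}{2T}\ge V(x)+c\qquad\text{for all }x .
$$

Suppose that a smooth solution exists, and let $x$ be the starting point of the trajectory of $-Du$ that ends at $(y_0,T)$. Equality in (3.3) gives $u(x,0)\ge V(x)+c$.

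By Lemma 3.1, $m$ is bounded uniformly for $\varepsilon\le1$. Its mass tends to zero with $\varepsilon$, so $\eta:=\sup_t\|m^\theta(\cdot,t)\|_{L^{2d}}$ does too.

Let $y$ attain $V(x)$, so that $|x-y|\le T\|Du_T\|_\infty$. Apply (3.3) to the segments from $(x,0)$ to $(y+\rho\xi,T)$, with $\rho$ small, and average over $\xi\in[0,1]^d$. The mean of $m^\theta$ over a cube of side $r$ is at most $r^{-1/2}\eta$. Thus

$$
u(x,0)\le V(x)+C\rho+2T\rho^{-1/2}\eta .
$$

Choosing first $\rho$ and then $\varepsilon$ small gives a contradiction. ∎

## 5. Long horizons: planning and density-dependent terminal costs

In this section the torus has period one, and all densities have mass one. We will find an intermediate time $t_*$ at which $u$ is so close to a constant that Section 3 applies on $[0,t_*]$.

### 5.1. A turnpike estimate independent of the data

Exponential turnpike estimates were obtained for $d=1$ in [17]. We need a version whose constants involve no bound on $m_0$ or $m_T$.

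We will use the following case of Savin's small perturbation theorem [22, Theorem 1.1]. Let $F$ be a degenerate elliptic function of the Hessian and the gradient, smooth and uniformly elliptic near $(0,0)$, with $F(0,0)=0$. Then there are $\alpha\in(0,1)$ and $\varepsilon_0,C>0$ such that every viscosity solution of $F=0$ in $B_1$ with $|v|\le\varepsilon_0$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\le C$.

**Proposition 5.1.** *There are $\beta\in(0,1)$ and $c,C,T_1>0$, depending only on $d$ and $\theta$, with the following property. Let $T\ge T_1$, and let $(u,m)$ be a smooth solution of (1.1) with (MFGP), or with (MFGg) and $g'>0$. Set $t_*=T/2$ in the first case and $t_*=T-4$ in the second. Then*

$$
\|Du(\cdot,t_*)\|_{C^1}+\|m(\cdot,t_*)-1\|_{C^{1,\beta}}\le Ce^{-cT}. \tag{5.1}
$$

*Proof.* The constants $c,C$ may change from line to line.

*Step 1: Integrability of the density.* Let $y(t)=\int m^4$. By (3.4), $y''\ge c\int|Dm^{(4+\theta)/2}|^2$. Since $m\le2$ on a set of measure at least $\frac12$, the inequalities of Poincaré and Jensen give

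$$
y''\ge c\,y^{1+\theta/4}-C .
$$

For a large constant $k$, the function $k(1-(t-t_0)^2)^{-8/\theta}$ satisfies the strict opposite inequality on $(t_0-1,t_0+1)$, and it blows up at both ends. By comparison, $y\le k$ on $[1,T-1]$. Since $2d\theta\le4$,

$$
\|m^\theta(\cdot,t)\|_{L^{2d}}\le C\qquad\text{for }1\le t\le T-1. \tag{5.2}
$$

*Step 2: Oscillation of the value function.* Set $v=u+t$. Average (3.3) over segments with velocity $\xi\in[0,1]^d$, and use (5.2) as in the proof of Proposition 4.1. For $2\le t\le T-2$ and $0<\rho\le1$, this gives

$$
\int_{[0,1]^d}v(x-\rho\xi,t-\rho)\,d\xi-C\sqrt\rho\ \le\ v(x,t)\ \le\ \int_{[0,1]^d}v(x+\rho\xi,t+\rho)\,d\xi+C\sqrt\rho . \tag{5.3}
$$

Let $a(t)=\int vm$ and $b(t)=\int v$. With $\rho=1$, (5.3) reads

$$
b(t-1)-C\le v(\cdot,t)\le b(t+1)+C .
$$

Moreover, $a'=1-\int\big(m^{1+\theta}+\frac12m|Du|^2\big)\le0$ by Jensen's inequality. For $4\le t\le T-4$, it follows that

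$$
b(t+1)\le a(t+2)+C\le a(t-2)+C\le b(t-1)+2C .
$$

Hence $\operatorname{osc}v(\cdot,t)\le C$ on $[4,T-4]$.

*Step 3: Decay of the energy.* The function $Y=a-b=\int(v-b)(m-1)$ satisfies

$$
Y'=-\mathcal E,\qquad \mathcal E:=\int\Big[\frac{m+1}2|Du|^2+(m-1)(m^\theta-1)\Big].
$$

On $[4,T-4]$, Step 2 gives $|Y|\le C$. Splitting the integral at $m=2$ and using Poincaré's inequality, we also find

$$
|Y|\le\int(v-b)^2+\int_{\{m\le2\}}(m-1)^2+C\int_{\{m>2\}}(m-1)\le C\mathcal E .
$$

Thus $Y'\le-c|Y|$, and

$$
-Ce^{-c(T-t)}\le Y(t)\le Ce^{-ct}\qquad\text{on }[4,T-4].
$$

For (MFGg) we have, in addition, $Y(t)\ge Y(T)=\int(g(m)-g(1))(m-1)\big|_{t=T}\ge0$ for all $t$. In both cases,

$$
\int_{t_*-2}^{t_*+2}\mathcal E\,dt\le Ce^{-cT}. \tag{5.4}
$$

*Step 4: Pointwise estimates.* We have $v_t=\frac12|Du|^2-(m^\theta-1)$. Also, $(m^\theta-1)^2\le(m-1)(m^\theta-1)$, because $\theta\le1$. By (5.4) and Poincaré's inequality in space-time, there is a constant $\bar v$ such that

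$$
\|v-\bar v\|_{L^1(\mathbb T^d\times(t_*-2,\,t_*+2))}\le Ce^{-cT}.
$$

Average (5.3) over $\rho\in[r,2r]$, where $r\le\frac12$. For $|t-t_*|\le1$, we obtain

$$
|v-\bar v|\le C\sqrt r+Cr^{-d-1}e^{-cT}.
$$

Optimizing in $r$ gives $|v-\bar v|\le Ce^{-cT}$ in this region, with a smaller $c$.

By (3.2), $v-\bar v$ solves

$$
v_{tt}-2Dv\cdot Dv_t+D^2v\,Dv\cdot Dv+\theta\big(1-v_t+\tfrac12|Dv|^2\big)_+\Delta v=0 .
$$

This equation satisfies the hypotheses of Savin's theorem in the variables $(x,t)$. For large $T$, the function $v-\bar v$ is therefore bounded in $C^{2,\alpha}$ on $\{|t-t_*|\le\frac14\}$. By interpolation, its $C^{2,\alpha/2}$ norm there is at most $Ce^{-cT}$. This proves (5.1) with $\beta=\alpha/2$. ∎

### 5.2. Existence of smooth solutions

*Proof of Theorem 1.3.* By Proposition 5.1, we can choose $T_0(d,\theta)$ so that, for $T\ge T_0$, every smooth solution of either problem satisfies

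$$
I\pm t_*D^2u\ge\tfrac12I,\qquad |Du|\le1,\qquad q\le2\qquad\text{on }\{t=t_*\}. \tag{5.5}
$$

*The planning problem.* System (1.1) is invariant under the time reversal

$$
(u,m)(x,t)\longmapsto(-u,m)(x,T-t).
$$

For $s\in[0,1]$, take the marginals $1-s+sm_0$ and $1-s+sm_T$, and normalize $\iint u=0$. Let $\Sigma$ be the set of $s$ for which there is a smooth solution such that both it and its time reversal are admissible on $[0,T/2]$. Then $0\in\Sigma$, and $\Sigma$ is open by (E1) and (E2).

For $s\in\Sigma$, (5.5) allows us to apply Proposition 3.7 on $[0,T/2]$ to the solution and to its reversal, with $\delta=\frac12$ and $Q\le2$. Together with (3.5), this bounds $|Du|+m+m^{-1}$, and hence $|u|$, on the whole cylinder, uniformly in $s$. By (E1) and Proposition 3.8, $\Sigma$ is closed. Therefore $1\in\Sigma$.

*The density-dependent terminal cost.* Apply (E2) at the constant-density solution of (1.1)–(MFGg) with horizon $4$. We obtain $\varepsilon_g,C_g>0$ such that every initial density within $\varepsilon_g$ of $1$ in $C^{1,\beta}$ yields a classical solution with

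$$
|u|+|Du|+m+m^{-1}\le C_g . \tag{5.6}
$$

Increase $T_0$ so that the right-hand side of (5.1) is less than $\varepsilon_g$ for $T\ge T_0$. By (E3), every smooth solution with such a horizon satisfies (5.6) on $[t_*,T]$.

Let $\Sigma$ be the set of $s\in[0,1]$ for which the problem with initial density $1-s+sm_0$ has a smooth solution that is admissible on $[0,t_*]$. As before, $\Sigma$ is open and contains $0$.

For $s\in\Sigma$, Proposition 3.7, (3.5) and (5.5) bound $|Du|+m+m^{-1}$ on $[0,t_*]$, uniformly in $s$. Estimate (5.6) covers $[t_*,T]$, and then $u$ is uniformly bounded as well. By (E1) and Proposition 3.8, $\Sigma$ is closed, so $1\in\Sigma$.

In both cases, uniqueness follows from (E3). ∎
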